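\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb F}
\newcommand{\tra}{\mathrm T}
\newcommand{\one}{\mathbf 1}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\begin{document}
\title[Hadamard matrices with maximum excess]
{Hadamard matrices with maximum excess\\ from conference matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain new families of Hadamard matrices with maximum excess by changing
signs in Miyamoto's Hadamard matrices. If $q\equiv 3\pmod 4$ is a prime power
and there is a Hadamard matrix of order $q^2-1$, then there is a regular
Hadamard matrix of order $4q^2$. This covers infinitely many primes
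$q\equiv 7\pmod 8$, including all those below $1200$. For arbitrary
$m\equiv 3\pmod 4$, we construct a regular Hadamard matrix of order $4m^2$ from
a skew Hadamard matrix of order $m+1$ and a Hadamard matrix of order $2(m-1)$.
Consequently, the skew Hadamard conjecture implies the regular Hadamard
conjecture for every $m\not\equiv 1\pmod 4$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:int}
A square $(1,-1)$-matrix $H$ of order $n$ is a {\it Hadamard matrix} if
$HH^\tra=nI$. It is {\it skew} if $H+H^\tra=2I$, and {\it regular} if
$H\one=\sqrt n\,\one$, where $\one$ is the all-one vector. The {\it excess} of
$H$ is $E(H)=\one^\tra H\one$. Since $\|H\one\|=n$, the Cauchy--Schwarz
inequality gives the following bound.

\begin{proposition}[\cite{Best}]
Every Hadamard matrix $H$ of order $n$ satisfies $E(H)\le n\sqrt n$, and
equality holds exactly when $H$ is regular.
\end{proposition}

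For $n>1$, equality forces $n=4m^2$. The {\it regular Hadamard conjecture}
asserts that the bound is attained for every $m$, or equivalently, that there is
a symmetric $2$-$(4m^2,2m^2-m,m^2-m)$ design for every $m$.

Hirasaka, Momihara and Suda~\cite{HMS} looked for matrices of maximum excess
among those obtained from the Paley matrices by negations of rows and columns.
They succeeded at the nonsquare orders $4(m^2+m+1)$ for which $4m^2+4m+3$ or
$2m^2+2m+1$ is a prime power. At the square orders $4m^2$ with $m$ odd, their
theorem requires $2m^2-1$ to be a prime power, and it also requires a four-class
association scheme, which they found only for $m=3$ and $5$. This paper treats
the square orders. We keep their strategy, but start from a different matrix,
for which the signs can be written down in general.

Let us review what is known at these orders. For even $m$, a Hadamard matrix of
order $2m$ gives a regular one of order $4m^2$~\cite{GS}. For odd $m$, most
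constructions rest on cyclotomy. Regular Hadamard matrices of order $4m^2$ exist
when $m$ is a square~\cite{Chen}, and when $m$ is a prime power congruent to
$1$, $3$ or $5$ modulo $8$~\cite{XL,XXS1}. Product theorems extend these
families~\cite{Se,XXS1,XXS2}. Much less is known for primes $q\equiv7\pmod 8$.
Leung, Ma and Schmidt~\cite{LMS} handled certain primes $q\equiv 7\pmod{16}$ by
Jacobi sums of order $16$. Crnkovi\'c~\cite{Cr} handled the case where $2q-1$ is
also a prime power, and twelve individual primes below $1000$ are treated
in~\cite{XXS2}. To our knowledge, none of these results has been proved to cover
infinitely many primes $q\equiv 7\pmod 8$.

A {\it conference matrix} of order $v+1$ is a matrix $C$ with zero diagonal and
entries $\pm1$ elsewhere such that $CC^\tra=vI$. Extending work of
Yamada~\cite{Ya}, Miyamoto~\cite{Mi} built a Hadamard matrix of order $4v$ from
a conference matrix of order $v+1$ and a Hadamard matrix of order $v-1$. We
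recall this matrix in Section~\ref{sec:basic}, and we use it with $v=m^2$. The
following theorem is proved in Section~\ref{sec:pp}.

\begin{theorem}\label{thm:main1}
Let $q\equiv3\pmod 4$ be a prime power. If there is a Hadamard matrix of order
$q^2-1$, then there is a regular Hadamard matrix of order $4q^2$. More
precisely, the matrix \eqref{eq:H} built from the quadratic residues of
$\F_{q^2}$ and any Hadamard matrix of order $q^2-1$ becomes regular after some
rows and columns are negated.
\end{theorem}

Our second theorem, proved in Section~\ref{sec:gen}, needs no finite field.

\begin{theorem}\label{thm:main2}
Let $m\ge3$ be odd. Assume that either
\begin{enumerate}
\item $m\equiv3\pmod4$, and there are a skew Hadamard matrix of order $m+1$ and
a Hadamard matrix of order $2(m-1)$; or
\item $m\equiv1\pmod4$, and there are a symmetric conference matrix of order
$m+1$ and a Hadamard matrix of order $m-1$.
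\end{enumerate}
Then there is a regular Hadamard matrix of order $4m^2$. In particular, the
maximum excess at order $4m^2$ is $8m^3$.
\end{theorem}

Skew Hadamard matrices are conjectured to exist at all orders divisible by $4$.
By Theorem~\ref{thm:main2}(1), together with \cite{GS} for even $m$, that
conjecture implies the regular Hadamard conjecture for all
$m\not\equiv1\pmod4$. In Section~\ref{sec:ord} we combine the two theorems with
known existence results, and obtain the following unconditional statement.

\begin{corollary}\label{cor:main}
Let $m\equiv 3\pmod 4$. There is a regular Hadamard matrix of order $4m^2$ in
each of the following cases:
\begin{enumerate}
\item $m$ is a prime power less than $1200$;
\item $m<400$;
\item $m=2p^2+1$, where $p\equiv5\pmod8$ is a prime;
\item $m$ is a sufficiently large prime power, and $m+1$ is divisible by a power
of $2$ which is at least $m^{1/64}$.
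\end{enumerate}
Case {\rm(4)} contains infinitely many primes $m\equiv7\pmod8$.
\end{corollary}

For example, case (1) contains $m=103$, $127$, $191$, $223$ and $239$. These
values are listed as undecided in~\cite{Se}, and they are not covered by
\cite{Cr} or \cite{XXS2}.

\section{Preliminaries}
We write $J$ for an all-one matrix and $\one_S$ for the characteristic vector of
a set $S$. The {\it support} of a vector is the set of its nonzero positions.

\subsection{Weighing matrices and flat vectors}
A {\it weighing matrix of weight $v$} is a square $(0,1,-1)$-matrix $W$ with
$WW^\tra=vI$. Suppose that $v=m^2$ and that the rows and columns of $W$ are
labeled by the same set. We call a $(0,1,-1)$-vector $x$ {\it flat} for $W$ if
\[
Wx=my
\]
for some $(0,1,-1)$-vector $y$ having the same support as $x$.

\subsection{Conference matrices}
By negating rows and columns, a conference matrix of order $v+1$ can be brought
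to the form
\begin{equation}\label{eq:border}
\begin{pmatrix}0&\one^\tra\\ \one&Q\end{pmatrix}.
\end{equation}
We label its first row and column by $\infty$, and call $Q$ its {\it core}. Let
$Q$ be any matrix of order $v$ with zero diagonal and entries $\pm1$ elsewhere.
Then \eqref{eq:border} is a conference matrix if and only if
\begin{equation}\label{eq:core}
QQ^\tra=vI-J,\qquad QJ=JQ=0.
\end{equation}
If $v$ is an odd prime power and $\eta$ is the quadratic character of $\F_v$,
then $Q=(\eta(x-y))_{x,y\in\F_v}$ satisfies \eqref{eq:core}. This gives the
{\it Paley conference matrix}~\cite{Pa}.

If $H$ is a skew Hadamard matrix, then $H-I$ is a conference matrix. If $C$ is a
symmetric conference matrix, then
\begin{equation}\label{eq:paley2}
\begin{pmatrix}C+I&C-I\\ C-I&-C-I\end{pmatrix}
\end{equation}
is a Hadamard matrix.

\subsection{All-one submatrices of Hadamard matrices}
The first lemma is the case of equality in Lindsey's inequality.

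\begin{lemma}\label{lem:rect}
Let $K$ be a Hadamard matrix of order $N$. Suppose that a set $S$ of rows and a
set $T$ of columns determine an all-one submatrix, and that $|S||T|=N$. Then
\[
K\one_T=|T|\,\one_S,\qquad K^\tra\one_S=|S|\,\one_T .
\]
\end{lemma}
\begin{proof}
The vector $K\one_T$ takes the value $|T|$ on $S$. Its squared length is
$N|T|=|S||T|^2$, so it vanishes outside $S$. The same argument applies to
$K^\tra$.
\end{proof}

Such submatrices occur in the product construction of Agaian~\cite{Ag}.

\begin{lemma}\label{lem:ag}
If there are Hadamard matrices of orders $a$ and $2b$, with $a$ even, then there
is a Hadamard matrix of order $ab$ containing an $a\times b$ all-one submatrix.
\end{lemma}
\begin{proof}
Write the given matrices as
\[
A=\begin{pmatrix}A_1&A_2\end{pmatrix},\qquad
B=\begin{pmatrix}B_1\\B_2\end{pmatrix},
\]
where each $A_i$ is $a\times (a/2)$ and each $B_i$ is $b\times 2b$. We may
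assume that the first column of $A$ and the first row of $B$ consist of ones.
Put $P=(B_1+B_2)/2$ and $R=(B_1-B_2)/2$. In each position, one of $P$ and $R$
has entry $0$ and the other has entry $\pm1$. Moreover, $PP^\tra=RR^\tra=bI$ and
$PR^\tra=0$. Hence $K=A_1\otimes P+A_2\otimes R$ is a $(1,-1)$-matrix of order
$ab$, and
\[
KK^\tra=(A_1A_1^\tra+A_2A_2^\tra)\otimes bI=abI .
\]
The first row of $P$ has $b$ ones and $b$ zeros. The rows $(i,1)$ of $K$ with
$1\le i\le a$, and the columns $(1,j)$ with $P_{1,j}=1$, give the required
submatrix.
\end{proof}

\section{Basic construction of regular Hadamard matrices}\label{sec:basic}
We first put Miyamoto's construction in a form in which row sums are easy to
compute. For another recent account of the construction, see
\cite[Section~5]{Cont}.

Let $\mathcal P$ be a partition of a finite set $\Omega$ into pairs, and fix an
order within each pair. Let $F_{\mathcal P}$ be the square matrix, with columns
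labeled by $\Omega$, which has the two rows
$(\one_{\{a\}}+\one_{\{b\}})^\tra$ and $(\one_{\{a\}}-\one_{\{b\}})^\tra$ for
each pair $\{a,b\}\in\mathcal P$. Then
$F_{\mathcal P}F_{\mathcal P}^\tra=F_{\mathcal P}^\tra F_{\mathcal P}=2I$.

\begin{lemma}\label{lem:pair}
Let $W$ be a weighing matrix of weight $m^2$ whose rows and columns are labeled
by a set $\Omega$ of size $4m^2$. Let $\mathcal R$ and $\mathcal C$ be
partitions of $\Omega$ into pairs. Assume that, for all $\rho\in\mathcal R$ and
$\gamma\in\mathcal C$, the submatrix of $W$ on $\rho\times\gamma$ has exactly
one nonzero entry. Then
\begin{equation}\label{eq:H}
H=F_{\mathcal R}WF_{\mathcal C}^\tra
\end{equation}
is a Hadamard matrix. Assume further that $W$ has a flat vector whose support
contains exactly one element of every pair in $\mathcal R\cup\mathcal C$. Then
$H$ becomes regular after some rows and columns are negated.
\end{lemma}
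\begin{proof}
Each entry of $H$ is a signed sum of the four entries of $W$ on some
$\rho\times\gamma$, so it is $\pm1$. Also,
$HH^\tra=2F_{\mathcal R}WW^\tra F_{\mathcal R}^\tra=4m^2I$.

Let $x$ be the flat vector, and write $Wx=my$. By the assumption on the common
support of $x$ and $y$, both $c=F_{\mathcal C}x$ and $r=F_{\mathcal R}y$ are
$(1,-1)$-vectors. We have
\[
Hc=F_{\mathcal R}WF_{\mathcal C}^\tra F_{\mathcal C}x=2F_{\mathcal R}Wx=2mr .
\]
Therefore $\diag(r)H\diag(c)\one=2m\one$.
\end{proof}

We now define $W$, $\mathcal R$ and $\mathcal C$. Let $m\ge3$ be odd, and let
$C_1$ and $C_2$ be conference matrices of order $m^2+1$, labeled by disjoint
sets $X_1$ and $X_2$. For $i=1,2$, choose distinct points $a_i,b_i\in X_i$, and
let
\[
Y_i=\{p':p\in X_i\setminus\{a_i,b_i\}\}
\]
be a new copy of the remaining $m^2-1$ points. Let $K$ be a Hadamard matrix of
order $m^2-1$, with rows labeled by $Y_1$ and columns by $Y_2$ in any manner. On
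the set $\Omega=X_1\cup X_2\cup Y_1\cup Y_2$, which has size $4m^2$, define
\begin{equation}\label{eq:W}
W=\begin{pmatrix}
C_1&0&0&0\\
0&C_2&0&0\\
0&0&I&K\\
0&0&K^\tra&-I
\end{pmatrix}.
\end{equation}
Since $KK^\tra=K^\tra K=(m^2-1)I$, we have $WW^\tra=m^2I$.

Call $\{p,p'\}$, where $p\in X_i\setminus\{a_i,b_i\}$, an {\it ordinary pair of
type $i$}. Both partitions contain all the ordinary pairs. They are completed by
the following {\it special pairs}:
\[
\{a_1,a_2\},\ \{b_1,b_2\}\in\mathcal R,\qquad
\{a_1,b_2\},\ \{b_1,a_2\}\in\mathcal C .
\]

\begin{lemma}\label{lem:miya}
For all $\rho\in\mathcal R$ and $\gamma\in\mathcal C$, the matrix \eqref{eq:W}
has exactly one nonzero entry on $\rho\times\gamma$.
\end{lemma}
\begin{proof}
Suppose first that $\rho=\{p,p'\}$ and $\gamma=\{s,s'\}$ are ordinary. The
entries at $(p,s')$ and $(p',s)$ are zero. If the pairs have the same type, then
$W_{p,s}\ne0$ exactly when $p\neq s$, and $W_{p',s'}\ne0$ exactly when $p=s$. If
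they have different types, then $W_{p,s}=0$ and $W_{p',s'}\neq0$.

Suppose next that one pair is ordinary of type $i$ and the other is special.
Each of them has exactly one point in $X_i$, and these two points are distinct.
The corresponding entry of $C_i$ is the only nonzero entry.

Finally, suppose that both pairs are special. Then they have the same point in
one of $X_1$ and $X_2$, and distinct points in the other. The two distinct
points give the only nonzero entry.
\end{proof}

Thus \eqref{eq:H} is a Hadamard matrix of order $4m^2$. Each special pair has
one point in $X_1$ and one in $X_2$, so $(1,-1)$-eigenvectors of both conference
matrices would not meet the support condition of Lemma~\ref{lem:pair}. We need
flat vectors with some zeros. The next proposition gives two numbers of zeros
which can be used.

\begin{proposition}\label{prop:basic}
Let $C_1$ and $C_2$ be conference matrices of order $m^2+1$ with flat vectors
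$u_1$ and $u_2$, and let $K$ be a Hadamard matrix of order $m^2-1$. Assume that
one of the following holds:
\begin{enumerate}
\item $u_1$ has no zero entry and $u_2$ has exactly two;
\item each of $u_1$ and $u_2$ has exactly $m+1$ zero entries, and $K$ contains
an $(m+1)\times(m-1)$ all-one submatrix.
\end{enumerate}
Then the points $a_i,b_i$ and the labeling of $K$ can be chosen so that
\eqref{eq:H} becomes regular after some rows and columns are negated. In case
{\rm(1)}, the labeling of $K$ is arbitrary.
\end{proposition}
\begin{proof}
Let $Z_i\subset X_i$ be the set of zero positions of $u_i$. Choose $a_1,b_1$
outside $Z_1$, and choose $a_2,b_2$ inside $Z_2$. Put
\[
S=\{p':p\in Z_1\}\subset Y_1,\qquad
T=\{p':p\in Z_2\setminus\{a_2,b_2\}\}\subset Y_2 .
\]
We label $K$ so that
\begin{equation}\label{eq:ST}
K\one_T=(m-1)\one_S,\qquad K^\tra\one_S=(m+1)\one_T .
\end{equation}
In case (1), both $S$ and $T$ are empty, so any labeling works. In case (2), we
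have $|S|=m+1$ and $|T|=m-1$. We place the all-one submatrix on $S\times T$, and
\eqref{eq:ST} follows from Lemma~\ref{lem:rect}.

By \eqref{eq:ST},
\[
\begin{pmatrix}I&K\\K^\tra&-I\end{pmatrix}
\begin{pmatrix}\one_S\\ \one_T\end{pmatrix}
=\begin{pmatrix}\one_S+(m-1)\one_S\\ (m+1)\one_T-\one_T\end{pmatrix}
=m\begin{pmatrix}\one_S\\ \one_T\end{pmatrix}.
\]
Hence the vector $x$ with blocks $u_1,u_2,\one_S,\one_T$ is flat for $W$. On an
ordinary pair, $x_{p'}\ne0$ if and only if $x_p=0$. On a special pair, $x$ is
nonzero at the point of $X_1$ and zero at the point of $X_2$. The result now
follows from Lemmas~\ref{lem:pair} and~\ref{lem:miya}.
\end{proof}

\section{Construction of regular Hadamard matrices: the case where $m$ is a
prime power}\label{sec:pp}
Let $q\equiv3\pmod4$ be a prime power. Let $\eta$ be the quadratic character of
$\F_{q^2}$, and let $C$ be the Paley conference matrix on
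$\{\infty\}\cup\F_{q^2}$, with core $Q$. We find flat vectors for $C$ which
satisfy condition (1) of Proposition~\ref{prop:basic}.

Let $L_0=\F_q,L_1,\dots,L_q$ be the one-dimensional $\F_q$-subspaces of
$\F_{q^2}$. Every element of $\F_q$ is a square in $\F_{q^2}$, so $\eta$ has a
constant value $\varepsilon_i$ on $L_i\setminus\{0\}$. We have
$\varepsilon_0=1$ and $\sum_{i=0}^q\varepsilon_i=0$. The following computation
is standard.

\begin{lemma}\label{lem:line}
If $M$ is an additive coset of $L_i$, then
$Q\one_M=\varepsilon_i(q\one_M-\one)$.
\end{lemma}
\begin{proof}
The entry of $Q\one_M$ at $x$ is the sum of $\eta$ over $x-M$. If $x\in M$, then
$x-M=L_i$, and the sum is $(q-1)\varepsilon_i$. Otherwise, $x-M$ is disjoint
from $L_i$ and meets every other $L_j$ in one nonzero point. The sum is then
$\sum_{j\ne i}\varepsilon_j=-\varepsilon_i$.
\end{proof}

\begin{proposition}\label{prop:paley}
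The matrix $C$ has a flat vector with no zero entry, and a flat vector whose
only zeros are at $\infty$ and $0$.
\end{proposition}
\begin{proof}
Let $M_1,\dots,M_q$ be the cosets of $L_0$. Choose $t_1,\dots,t_q\in\{1,-1\}$
with sum $1$, and put $f=\sum_j t_j\one_{M_j}$. Then $f$ is a $(1,-1)$-vector
with $\one^\tra f=q$, and $Qf=qf-\one$ by Lemma~\ref{lem:line}. Therefore
\[
C\begin{pmatrix}1\\f\end{pmatrix}=q\begin{pmatrix}1\\f\end{pmatrix},
\]
which gives the first vector.

Each sign occurs $(q+1)/2$ times among the $\varepsilon_i$, and this number is
even. Hence there are $s_0,\dots,s_q\in\{1,-1\}$ such that
\[
\sum_{i=0}^q s_i=\sum_{i=0}^q s_i\varepsilon_i=0 .
\]
Put $g=\sum_i s_i\one_{L_i}$ and $h=\sum_i s_i\varepsilon_i\one_{L_i}$. Both
vectors vanish at $0$ and have entries $\pm1$ elsewhere. Moreover,
$\one^\tra g=0$, and $Qg=qh$ by Lemma~\ref{lem:line}. Therefore
\[
C\begin{pmatrix}0\\g\end{pmatrix}=q\begin{pmatrix}0\\h\end{pmatrix},
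\]
which gives the second vector.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Apply Proposition~\ref{prop:basic}(1) with $m=q$. Take two copies of $C$ as
$C_1$ and $C_2$, and take the vectors of Proposition~\ref{prop:paley} as $u_1$
and $u_2$.
\end{proof}

\section{Construction of regular Hadamard matrices: the case where $m+1$ is the
order of a conference matrix}\label{sec:gen}
The vector $g$ above uses all $q+1$ directions of an affine plane of order $q$.
When no such plane is available, we use a single direction. This produces more
zeros, and they are absorbed by the all-one submatrix in
Proposition~\ref{prop:basic}(2). The conference matrix in the following proof is
due to Belevitch~\cite{Be}.

\begin{proposition}\label{prop:bel}
If there is a conference matrix of order $m+1$, then there is a conference
matrix of order $m^2+1$ having a flat vector with exactly $m+1$ zero entries.
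\end{proposition}
\begin{proof}
Let $Q$ be a core of order $m$, and define
\[
\widetilde Q=Q\otimes Q+I\otimes J-J\otimes I ,
\]
where $I$ and $J$ have order $m$. This matrix has zero diagonal and entries
$\pm1$ elsewhere, and its row and column sums are zero. By \eqref{eq:core},
\begin{align*}
\widetilde Q\widetilde Q^\tra
&=(mI-J)\otimes(mI-J)+m\,I\otimes J+m\,J\otimes I-2\,J\otimes J\\
&=m^2\,I\otimes I-J\otimes J .
\end{align*}
So $\widetilde Q$ is the core of a conference matrix $C$ of order $m^2+1$.

Let $f$ be a column of $Q$. It has exactly one zero entry, and $Jf=0$. Hence
$f\otimes\one$ has exactly $m$ zero entries, the sum of its entries is zero, and
\[
\widetilde Q(f\otimes\one)=Qf\otimes Q\one+f\otimes J\one-Jf\otimes\one
=m(f\otimes\one).
\]
Extend $f\otimes\one$ by the entry $0$ at $\infty$. The resulting vector $u$ has
exactly $m+1$ zero entries and satisfies $Cu=mu$.
\end{proof}

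\begin{proof}[Proof of Theorem~\ref{thm:main2}]
In both cases there is a conference matrix of order $m+1$. Take two copies of
the matrix and the vector of Proposition~\ref{prop:bel} as $C_1,u_1$ and
$C_2,u_2$. By Proposition~\ref{prop:basic}(2), it remains to find a Hadamard
matrix of order $m^2-1$ with an $(m+1)\times(m-1)$ all-one submatrix.

In case (1), apply Lemma~\ref{lem:ag} with $a=m+1$ and $b=m-1$. In case (2),
the matrix \eqref{eq:paley2} is a Hadamard matrix of order $2(m+1)$. Apply
Lemma~\ref{lem:ag} with $a=m-1$ and $b=m+1$, and transpose the result.
\end{proof}

\section{Orders obtained from the constructions}\label{sec:ord}
We use the following results. Statements (a), (b) and (d) are taken from recent
preprints.
\begin{enumerate}
\item[(a)] There is a Hadamard matrix of every order less than $2396$ which is
divisible by $4$~\cite{EKLO}.
\item[(b)] There is a skew Hadamard matrix of every order less than $404$ which
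is divisible by $4$~\cite{DKKOS}.
\item[(c)] If $p\equiv5\pmod8$ is a prime, then there are a skew Hadamard matrix
of order $2(p^2+1)$~\cite{Wh} and a Hadamard matrix of order $4p^2$~\cite{XL}.
\item[(d)] If $N$ is sufficiently large and is divisible by a power of $2$ which
is at least $N^{1/128}$, then there is a Hadamard matrix of order
$N$~\cite[Lemma~2]{Yo}.
\item[(e)] The least prime in a reduced residue class modulo $k$ is
$O(k^{5.5})$~\cite{HB}.
\end{enumerate}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
In case (1), Paley's construction~\cite{Pa} gives a skew Hadamard matrix of
order $m+1$. Since $1199$ is not a prime power, we have $2(m-1)<2396$. So
Theorem~\ref{thm:main2}(1) applies by (a). The same theorem applies in case (2)
by (a) and (b). It applies in case (3) by (c), because there $m+1=2(p^2+1)$ and
$2(m-1)=4p^2$.

In case (4), the number $N=m^2-1$ is divisible by a power of $2$ which is at
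least $m^{1/64}>N^{1/128}$. So Theorem~\ref{thm:main1} applies by (d).

Finally, let $q_j$ be the least prime congruent to $-1$ modulo $2^j$, where
$j\ge3$. Then $q_j\equiv7\pmod8$ and $q_j\ge2^j-1$. By (e), we have
$2^j\ge q_j^{1/64}$ for all large $j$. Thus infinitely many primes $q_j$ fall
under case (4).
\end{proof}

\section{Open problems}
We have not obtained a regular Hadamard matrix of order $4q^2$ for every prime
power $q$, because we could not remove the auxiliary Hadamard matrix from
Theorem~\ref{thm:main1}. In view of \cite{XL,XXS1}, a positive answer to the
following question would settle all the remaining odd prime powers.

\begin{problem}
Is $q^2-1$ the order of a Hadamard matrix for every prime power
$q\equiv7\pmod8$?
\end{problem}

A symmetric conference matrix of order $m+1$ can exist only if $m$ is a sum of
two squares. Thus Theorem~\ref{thm:main2}(2) cannot reach the whole class
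$m\equiv1\pmod4$.

\begin{problem}
Does the skew Hadamard conjecture imply the regular Hadamard conjecture for
$m\equiv1\pmod4$?
\end{problem}

Our results do not decide whether the association schemes of \cite{HMS} exist
for $m\ge7$, and they add nothing to the nonsquare orders treated there.

\begin{problem}
Are there infinitely many $m$ for which some Hadamard matrix of order
$4(m^2+m+1)$ attains the bound on the excess used in \cite{HMS}?
\end{problem}

\end{document}
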